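# The Photon Spectrum in Radiative Upsilon Decays at Next-to-Leading Logarithmic Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** I extend the endpoint resummation of the color-singlet photon spectrum in $\Upsilon\to\gamma X$ from leading to next-to-leading logarithmic order. The new ingredient is the one-loop jet function for color-singlet pairs of collinear gluons and quarks, which I calculate for arbitrary momentum fractions. The one-loop hard coefficient follows by crossing from quarkonium photoproduction. The calculation also gives the $O(\alpha_s)$ spectrum at the endpoint in closed form.

---

Radiative decays of heavy quarkonium have long been used to test QCD and to measure $\alpha_s$. Non-Relativistic QCD (NRQCD) [1] writes the direct photon spectrum as a sum of short-distance coefficients times matrix elements of local operators. At leading order in the velocity $v$ only the color-singlet operator contributes. Its coefficient is known at next-to-leading order from a numerical calculation by Krämer [2].

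This expansion fails when $z=2E_\gamma/M$ approaches one, where $M=2m_b$ [3]. The photon then recoils against a jet of squared mass $s=M^2(1-z)$, and NRQCD must be combined with the soft-collinear effective theory (SCET) [4]. The color-octet logarithms were summed at next-to-leading logarithmic (NLL) order in Ref. [5]. The color-singlet logarithms were studied in Refs. [6,7] and summed at leading logarithmic (LL) order by Fleming and Leibovich [8]. These are the results reported in Ref. [9].

Quark-gluon mixing was later included, still at LL order [10]. Garcia i Tormo and Soto added the octet shape functions of a Coulombic state [11,12], and pointed out that the next order in the singlet channel was unknown. To my knowledge it has remained so.

In this paper I supply that order. The NLL spectrum is Eq. (22) below. For $N_c=3$ and $n_f=4$ its expansion as $z\to1$ is

$$\frac1{\Gamma_0}\frac{d\Gamma}{dz}=1+\frac{\alpha_s(M)}{\pi}\big[2.70\ln(1-z)-2.19\big]+\dots,\qquad \Gamma_0=\frac{32}{27}\,\alpha\,\alpha_s^2(M)\,e_b^2\,\frac{\langle{\cal O}_1({}^3S_1)\rangle}{m_b^2}. \tag{1}$$

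The logarithm was known. The constant, given exactly in Eq. (25), is new. I take from the literature the SCET factorization [8,10], the one-loop hard amplitude [13], the two-loop splitting functions [14] and a consequence of conformal symmetry [15].

## Factorization and Matching

I use $a=\alpha_s/4\pi$, $\beta_0=\frac{11}3C_A-\frac23n_f$, $\bar x=1-x$ and $w_x=x\bar x$, dropping the subscript when no confusion can arise. Operators are renormalized in the $\overline{\rm MS}$ scheme, and $m_b$ is the pole mass.

At leading power a color-singlet $b\bar b$ pair annihilates into the photon and a color-singlet bilinear of collinear fields. Ultrasoft gluons decouple from such a bilinear [8,10]. Let $P$ be the jet momentum, and let $n$ be the lightlike vector that picks out its large component, with $n\cdot P=1$. In the gauge $n\cdot A=0$ the operators are

$$O_g(x)=A_\perp^{ci}A_\perp^{ci},\qquad O_q(x)=\sum_f\bar q_f\,n\!\!\!/\,q_f ,$$

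where one gluon, or the outgoing quark, carries the momentum fraction $x$. The coefficient $C_g$ is even under $x\to\bar x$ and $C_q$ is odd.

Bilinears with other helicity structures have no tree-level coefficient. They also cannot interfere with $O_{g,q}$, because the vacuum is invariant under rotations and reflections of the transverse plane. They therefore first contribute at next-to-next-to-leading logarithmic order.

The factorized rate is

$$\frac1{\Gamma_0}\frac{d\Gamma}{dz}=\sum_{b,c=g,q}\int_0^1\!dx\,dy\;C_b(x,\mu)\,J_{bc}(x,y;s,\mu)\,C_c(y,\mu), \tag{2}$$

where $J_{bc}$ is the spectral density of $\langle0|T\,O_b(x)O_c^\dagger(y)|0\rangle$. At tree level $C=(1,0)$. The two-gluon and quark-antiquark states give $4(N_c^2-1)$ and $8N_cn_fw$ respectively, so the normalized jet function is

$$J^{(0)}=W\delta(x-y),\qquad W={\rm diag}\,(1,\;n_fw/C_F). \tag{3}$$

Beyond tree level $J$ is diagonal neither in $x$ nor in parton type. By NLL order I mean all terms $a\,[a\ln(1-z)]^k$ in Eq. (2).

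The one-loop coefficients need no new calculation. Ivanov, Schäfer, Szymanowski and Krasnikov computed the hard amplitude for $\gamma p\to\Upsilon p$ [13], and their corrected result was confirmed in Ref. [16]. In the region where the proton supplies both partons, the subprocess is $\gamma+gg\to\Upsilon$ or $\gamma+q\bar q\to\Upsilon$. The partons are collinear, on shell and in a color singlet. This is the time reverse of the amplitude needed here.

Inserting the operator definitions of the generalized parton distributions turns their amplitude into ${\cal A}_gO_g+{\cal A}_qO_q$, with their variable $y$ equal to $x-1$. Hence

$$C_g(x,M)=1+a\,f_g(x),\qquad C_q(x,M)=2aC_F\,f_q(x). \tag{4}$$

The functions $f_g$ and $f_q$ are real for $0<x<1$ and are listed in the Appendix.

## The Jet Function

Correlators of quark bilinears at fixed $x$ and $y$ have been studied by Mikhailov and Volchanskiy [17]. The flavor-singlet correlators were computed for spins up to eight in Ref. [15]. Equation (2) involves every spin, so the full dependence on $x$ and $y$ is required.

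I work in $4-2\epsilon$ dimensions and in light-cone gauge, as is common for jet functions [18]. Define

$$\Delta=x-y,\quad t=|\Delta|,\quad p=\min(x\bar y,\bar xy),\quad q=\max(x\bar y,\bar xy),\quad \sigma=p+q .$$

These satisfy $q-p=t$, $pq=w_xw_y$ and $\sigma=w_x+w_y+t^2$.

At $O(\alpha_s)$ there are exchange graphs and self-energy graphs. In an exchange graph, partons of momenta $k$ and $k'=P-k$ scatter into partons of momenta $l$ and $l'=P-l$, with $n\cdot k=x$ and $n\cdot l=y$. The denominators are

$$D_1=k^2,\quad D_2=k'^2,\quad D_3=l^2,\quad D_4=l'^2,\quad D_5=(k-l)^2 .$$

The cubic vertices depend on transverse momenta only through ${\bf u}=y{\bf k}-x{\bf l}$ and ${\bf u}'=\bar y{\bf k}'-\bar x{\bf l}'$. The four-vectors $yk-xl$ and $\bar yk'-\bar xl'$ are orthogonal to $n$. Their Minkowski product is therefore $-{\bf u}\cdot{\bf u}'$, and expanding it gives

$$2\,{\bf u}\cdot{\bf u}'=\sigma D_5+\Delta^2s-\Delta\,{\cal D},\qquad {\cal D}=\bar yD_1-yD_2-\bar xD_3+xD_4 . \tag{5}$$

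The vertices for emitting a gluon of polarization $m$ from a gluon ($i\to j$) and from a quark are [19]

$$2g\Big[\frac{\delta_{ij}u_m}{\Delta}-\frac{\delta_{jm}u_i}{x}+\frac{\delta_{im}u_j}{y}\Big],\qquad \frac{g}{\sqrt{xy}}\Big[\frac{x+y}{\Delta}\,u_m-\Sigma_{mn}u_n\Big]. \tag{6}$$

Here $\Sigma_{mn}$ is the antisymmetrized product of transverse Dirac matrices. It obeys $\Sigma_{mn}\Sigma_{mr}\to-(1-2\epsilon)\delta_{nr}$ under the normalized trace, and it changes sign on the antiquark line.

Now contract two vertices with the operators and add the instantaneous and four-gluon terms. In units of $g^2$, and in the normalization of Eq. (3), the exchange kernels are

$$\begin{aligned}
m_{gg}&=(1-\epsilon)C_A\Big\{\frac{4\,{\bf u}\cdot{\bf u}'}{D_5}\Big[\frac{h_\epsilon}{pq}-\frac1{\Delta^2}\Big]+\frac{(x+y)(\bar x+\bar y)}{\Delta^2}-(1-2\epsilon)\Big\},\\
m_{qq}&=n_f\Big\{\frac{2\,{\bf u}\cdot{\bf u}'}{D_5}\Big[1-\epsilon-\frac{\sigma}{\Delta^2}\Big]+\frac{4pq}{\Delta^2}\Big\},\\
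m_{gq}&=-n_f\Big\{\frac{2\,{\bf u}\cdot{\bf u}'}{\Delta D_5}\Big[1-\epsilon-\frac{\Delta(1-2y)}{w_x}\Big]-\frac{2(1-\epsilon)w_y}{\Delta}\Big\},
\end{aligned} \tag{7}$$

with $h_\epsilon=w_x+w_y-1/(2-2\epsilon)$. In $m_{gq}$ a quark is exchanged, and $x$ is the gluon fraction. The crossed graphs are accounted for by the symmetry of $C_{g,q}$. There is no $s$-channel gluon in a color singlet.

By Eq. (5), each kernel takes the form

$$m=K-\frac Rt\,\frac{\Delta^2s-\Delta{\cal D}}{D_5}. \tag{8}$$

The $1/\Delta^2$ singularities cancel in $K$, leaving

| channel | overall factor | $K$ | $R$ |
|---|---|---|---|
| $gg$ | $(1-\epsilon)C_A$ | $-2+2\epsilon+2\sigma h_\epsilon/(pq)$ | $2/t-2th_\epsilon/(pq)$ |
| $qq$ | $n_f$ | $(1-\epsilon)\sigma-1$ | $(w_x+w_y)/t+\epsilon t$ |
| $gq$ | $n_f$ | $(1-2y)(\sigma/w_x-1+\epsilon)$ | $(1-\epsilon)\,{\rm sgn}\Delta-t(1-2y)/w_x$ |

The kernel is to be integrated against $1/(D_1D_2D_3D_4)$ at fixed $x$ and $y$. The result is proportional to $(-s)^{-2\epsilon}$, so only its poles in $\epsilon$ contribute to the spectral density.

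The term $\Delta^2s/D_5$ is the scalar kite integral. Its Feynman-parameter integrand is positive, and its integral over $x$ and $y$ is finite in four dimensions. It thus has no pole and can be dropped.

All other terms are products or nestings of one-loop bubbles, in which the momentum fraction fixes the Feynman parameter. For example, $D_4/D_5$ gives

$$\frac{\theta(\Delta)}{x}\,\Gamma(\epsilon)\Big[\frac yx\Big(1-\frac yx\Big)\Big]^{-\epsilon}\times\frac{\Gamma(2\epsilon)}{\Gamma(1+\epsilon)}\,\bar x^{\epsilon}w_x^{-2\epsilon}=\frac{\theta(\Delta)}{x}\,\frac{\Gamma(2\epsilon)}{\epsilon}\,(pt)^{-\epsilon}. $$

The other terms of ${\cal D}$ follow by symmetry, and $K$ multiplies $\Gamma(\epsilon)^2(pq)^{-\epsilon}$. With $\overline{\rm MS}$ factors the exchange graphs give

$$\frac a{\epsilon^2}\Big(\frac{\mu^2}{-s}\Big)^{2\epsilon}\big[K\,(pq)^{-\epsilon}+R\,(pt)^{-\epsilon}+O(\epsilon^2)\big]. \tag{9}$$

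One might worry that the factors $1/w_x$ generate further poles at $x=0$. They do not, because in Eq. (7) they multiply ${\bf u}\cdot{\bf u}'$. For $x\to0$ at fixed $y$, integrating over the remaining light-cone component of $k$ puts that gluon on shell. The region ${\bf k}^2\sim s$ is then $O(x)$. In the region ${\bf k}^2\sim xs$, the $O(\sqrt x)$ part of ${\bf u}\cdot{\bf u}'$ is odd in ${\bf k}$, so the azimuthal average is again $O(x)$. For $x\sim y\to0$ the kernel is $O(1/x)$, which is integrable in two variables.

A self-energy multiplies a propagator by $1-a\,T_b\,\Gamma(\epsilon)(-k^2/\mu^2)^{-\epsilon}$. The constant $T_b$ is fixed by the cut, which is the splitting function:

$$\begin{aligned}
T_g&=\int_0^1\!d\xi\,(\xi\bar\xi)^{-\epsilon}\Big\{2C_A\Big[\frac\xi{\bar\xi}+\frac{\bar\xi}\xi+\xi\bar\xi\Big]+n_f\Big[1-\frac{2\xi\bar\xi}{1-\epsilon}\Big]\Big\}=4C_AI-\beta_0-\epsilon\tau+O(\epsilon^2),\\
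T_q&=2C_F\int_0^1\!d\xi\,(\xi\bar\xi)^{-\epsilon}\Big[\frac{2\xi}{\bar\xi}+(1-\epsilon)\bar\xi\Big]=C_F(4I-3-7\epsilon)+O(\epsilon^2).
\end{aligned} \tag{10}$$

Here $I=\int d\xi\,(\xi\bar\xi)^{-\epsilon}/\bar\xi$ and $\tau=\frac{67}9C_A-\frac{10}9n_f$. The two insertions add

$$-\tfrac12T_bW_b\,\big[(x^2\bar x)^{-\epsilon}+(x\bar x^2)^{-\epsilon}\big]\,\delta(x-y)$$

to the bracket in Eq. (9), with an extra factor $1-\epsilon$ for gluons. Substituting $y'=\xi x$ on one line and $\bar y'=\xi\bar x$ on the other shows that the terms containing $I$ turn $(pt)^{-\epsilon}/t$ into $[(pt)^{-\epsilon}/t]_+$, where

$$[f]_+=f(x,y)-\delta(x-y)\int_0^1dy'f(x,y').$$

Write the complete bracket as $U+\epsilon U'$. The tree-level spectral density in $4-2\epsilon$ dimensions is $(\mu^2/s)^\epsilon\,W(1-\epsilon\lambda)$, with

$$\lambda={\rm diag}\,(1+\ell_x,\;\ell_x),\qquad \ell_x=\ln w_x .$$

The one-loop spectral density is $(2a/\epsilon)(\mu^2/s)^{2\epsilon}(U+\epsilon U')$. The counterterm $C\to(1-aW^{-1}U/\epsilon)C$ on each side removes the pole and leaves

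$$J=W\delta(x-y)+a\Big[2U\ln\frac{\mu^2}s+j\Big],\qquad j=2U'+U\lambda+\lambda U. \tag{11}$$

With $h=w_x+w_y-\frac12$, the table gives

$$\begin{aligned}
U_{gg}&=C_A\Big\{2\Big[\frac1t\Big]_+-2+\frac{4h}q\Big\}+\beta_0\,\delta(x-y),\\
U_{qq}&=n_f\Big\{(w_x+w_y)\Big[\frac1t\Big]_++\sigma-1+3w\,\delta(x-y)\Big\},\\
U_{gq}&=2n_f\,\frac yx\,(1+x-2y)\qquad(x>y).
\end{aligned} \tag{12}$$

These are the known one-loop evolution kernels, multiplied by $W$. The finite parts, which are the new result, are

$$\begin{aligned}
j_{gg}={}&C_A\Big\{2(\ell_x+\ell_y)\Big[\frac1t\Big]_+-4\Big[\frac{\ln pt}t\Big]_+-\Big(\frac{4h}q-2\Big)\ln pq-\frac{4th}{pq}\ln\frac qt+4-\frac4q\Big\}\\
&+(2\tau-\beta_0\ell_x)\,\delta(x-y),
\end{aligned} \tag{13}$$

$$\begin{aligned}
j_{qq}=n_f\Big\{&(w_x+w_y)\Big((\ell_x+\ell_y)\Big[\frac1t\Big]_+-2\Big[\frac{\ln pt}t\Big]_+\Big)+(1-\sigma)\ln pq-4p\\
&+w\,(14-3\ell_x)\,\delta(x-y)\Big\},
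\end{aligned} \tag{14}$$

$$j_{gq}=U_{gq}\,(1-\ln pq)+2n_f\Big[1-\frac{t(1-2y)}{w_x}\Big]\ln\frac qt-4n_fy\qquad(x>y). \tag{15}$$

The $gq$ entries are odd under $(x,y)\to(\bar x,\bar y)$, and $J_{qg}(y,x)=J_{gq}(x,y)$.

Two checks can be made at once. First, acting on the tree-level coefficient,

$$W^{-1}U\begin{pmatrix}1\\0\end{pmatrix}=\begin{pmatrix}\beta_0+2C_A(1-2w)\,\Lambda\\ 2C_F(2x-1)\,\Lambda\end{pmatrix},\qquad \Lambda=\frac{\ln x}{\bar x}+\frac{\ln\bar x}x . \tag{16}$$

This is the coefficient of $a\ln(M^2/\mu^2)$ in the hard amplitude of Ref. [13]. The scale dependence therefore cancels in Eq. (2), which also confirms the sign and normalization in Eq. (4).

Second, the coefficients $e_g=w$ and $e_q=\frac12(1-2x)$ combine to give the stress tensor. Their tree-level norms are $1/30$ and $n_f/(120C_F)$. Polynomial moments of $U'$ reduce to beta functions in the three fractions $y$, $\bar x$ and $t$, and I find

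$$\langle e_g|j|e_g\rangle=-\frac{2C_A}{27}-\frac{49n_f}{450},\qquad\langle e_g|j|e_q\rangle=\frac{127n_f}{1350},\qquad\langle e_q|j|e_q\rangle=-\frac{253n_f}{5400}. \tag{17}$$

The total correction is $\frac1{30}\big(-\frac{20}9C_A+\frac{35}{36}n_f\big)$. This agrees with the known correction to the stress-tensor correlator [20]. In the same way Eq. (14) reproduces the factor $1+3C_Fa$ for the vector current.

## Running

The coefficients obey

$$\frac{dC}{d\ln\mu^2}=-\big(aW^{-1}U+a^2V\big)\,C .$$

For even spin $N$, take the basis functions $w\,C^{5/2}_{N-2}(1-2x)$ for gluons and $C^{3/2}_{N-1}(1-2x)$ for quarks. Normalize them with positive constants so that they are orthonormal with weight $W$.

Let $aP^{(0)}+a^2P^{(1)}$ be the $N$th moment of the singlet splitting matrix [14], for evolution in $\ln\mu^2$. With $H_N$ the harmonic sum,

$$\begin{aligned}
P^{(0)}_{gg}&=\beta_0-4C_A\Big[H_N-\tfrac1{N(N-1)}-\tfrac1{(N+1)(N+2)}\Big],& P^{(0)}_{qg}&=\tfrac{2n_f(N^2+N+2)}{N(N+1)(N+2)},\\
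P^{(0)}_{qq}&=-C_F\Big[4H_N-3-\tfrac2{N(N+1)}\Big],& P^{(0)}_{gq}&=\tfrac{2C_F(N^2+N+2)}{(N-1)N(N+1)}.
\end{aligned}$$

The blocks of the evolution operator that are diagonal in $N$ are

$$\begin{pmatrix}P_{gg}&P_{qg}/r\\ r\,P_{gq}&P_{qq}\end{pmatrix},\qquad r=\sqrt{P^{(0)}_{qg}/P^{(0)}_{gq}} . \tag{18}$$

At one loop there are no other entries, and each block is symmetric. I denote its orthonormal eigenvectors by $|\alpha\rangle=|N,\pm\rangle$ and its eigenvalues by $\gamma_\alpha\le0$.

At two loops, operators of spin $N$ also mix into total derivatives of operators of lower spin. This mixing is known [21], and it can be written compactly in terms of $j$. I use the observation of Braun, Chetyrkin and Manashov [15] that, at the critical dimension $\epsilon=-\beta_0a+\dots$, operators with different anomalous dimensions have a vanishing two-point function.

The evolution operator is thus symmetric with respect to the jet function at that dimension,

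$$J_*=W+a\,(j+\beta_0W\lambda).$$

Expanding this condition in $a$ gives

$$V_{\alpha\beta}-V_{\beta\alpha}=(\gamma_\alpha-\gamma_\beta)\,\langle\alpha|\,j+\beta_0W\lambda\,|\beta\rangle . \tag{19}$$

Since $V_{\beta\alpha}=0$ for $N_\beta>N_\alpha$, Eqs. (18) and (19) determine all of $V$.

Equation (19) provides two further checks of the jet function. Within the $N=2$ block, with $e=e_g+e_q$, it requires

$$\frac{P_{qg}}{P_{gq}}=\frac{\langle e_q|J_*|e\rangle}{\langle e_g|J_*|e\rangle}.$$

The averages of $\lambda$ in $e_g$ and $e_q$ are $-17/30$ and $-31/15$, so Eq. (17) predicts

$$\frac{P_{qg}}{P_{gq}}=\frac{n_f}{4C_F}\Big[1+a\Big(\frac{17}3C_F-\frac{59}{18}C_A+\frac{13}9n_f\Big)\Big]. \tag{20}$$

This agrees with the two-loop moments $P^{(1)}_{qg}=n_f(35C_A+74C_F)/27$ and $P^{(1)}_{gq}=C_F(376C_A-112C_F-104n_f)/27$ in all three color structures.

The other check is off-diagonal in spin. Take $n_f=0$ and $e_4=wC_2^{5/2}=15w-70w^2$, whose eigenvalue is $-\frac{21}5C_A$. I find $\langle e_g|j|e_4\rangle=0$ and $\langle e_g|\lambda|e_4\rangle=-1/42$. Equation (19) then says that $Ve_4$ contains $-11C_A^2\,e_g$. In the convention of Ref. [15], which differs by a factor $-2$, this is $22C_A^2=198$, the value given there.

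## The Resummed Rate

Expand the coefficient at the hard scale as $C(M)=\sum_\alpha(b_\alpha+a_hd_\alpha)|\alpha\rangle$, where $a_h=a(M)$. If $g_\alpha$ is the gluon component of the unit eigenvector in Eq. (18), then

$$b_\alpha=g_\alpha\sqrt{\frac{4(2N+1)}{(N-1)N(N+1)(N+2)}},\qquad d_\alpha=\langle\alpha|W|(f_g,\,2C_Ff_q)\rangle .$$

Choose a jet scale $\mu_j^2\sim s$, let $a_j=a(\mu_j)$ run at two loops, and define

$$\eta_\alpha=\Big(\frac{a_j}{a_h}\Big)^{\gamma_\alpha/\beta_0},\qquad Y_{\alpha\beta}=V_{\alpha\beta}-\frac{\beta_1}{\beta_0}\gamma_\alpha\delta_{\alpha\beta},$$

with $\beta_1=\frac{34}3C_A^2-\frac{10}3C_An_f-2C_Fn_f$. The evolution equation becomes $\beta_0\,a\,dC/da=(\gamma+aY)C$. To first order in $Y$ its solution is

$$C_\alpha(\mu_j)=\eta_\alpha(b_\alpha+a_hd_\alpha)+\sum_\beta Y_{\alpha\beta}\,b_\beta\,\frac{a_j\eta_\beta-a_h\eta_\alpha}{\beta_0+\gamma_\beta-\gamma_\alpha}, \tag{21}$$

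where a vanishing denominator is understood as a limit. Inserting Eqs. (11) and (21) into Eq. (2) gives the NLL spectrum,

$$\boxed{\begin{aligned}\frac1{\Gamma_0}\frac{d\Gamma}{dz}={}&\sum_\alpha\eta_\alpha^2\,b_\alpha\Big[b_\alpha+2a_hd_\alpha+2a_j\gamma_\alpha b_\alpha\ln\frac{\mu_j^2}{M^2(1-z)}\Big]\\
&+\sum_{\alpha,\beta}\eta_\alpha\,b_\alpha b_\beta\Big[a_j\eta_\beta\,\langle\alpha|j|\beta\rangle+2Y_{\alpha\beta}\,\frac{a_j\eta_\beta-a_h\eta_\alpha}{\beta_0+\gamma_\beta-\gamma_\alpha}\Big].\end{aligned}} \tag{22}$$

The term $\sum\eta_\alpha^2b_\alpha^2$ is the LL result. It agrees with Eq. (51) of Ref. [10] at leading power, except that the small quark-jet term has weight $n_f/C_F$ here and $3/8$ there. My weight follows from Eq. (3) and is tested by Eqs. (17) and (20).

To match Eq. (22) to fixed order one needs its $O(\alpha_s)$ expansion,

$$\frac1{\Gamma_0}\frac{d\Gamma}{dz}=1+a_h\Big\{\Big[\Big(\frac{4\pi^2}3-\frac{34}3\Big)C_A+\frac43n_f\Big]\ln(1-z)+c\Big\},\qquad c=\langle1|j_{gg}|1\rangle+2\int_0^1f_g\,dx . \tag{23}$$

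The logarithm follows from integrating Eq. (16), and agrees with Refs. [8,12].

In $\langle1|j_{gg}|1\rangle$ the two plus distributions give zero. The term in $\ln pq$ gives $(20-8\zeta_2-24\zeta_3)C_A$, again by Eq. (16). For the term in $\ln(q/t)$, integrating first at fixed $p/q$ yields

$$\int dx\,dy\,\frac t{w_x}\ln\frac qt=2-\zeta_2,\qquad\int dx\,dy\,\frac t{pq}\ln\frac qt=2\zeta_3 ,$$

so this term gives $(8\zeta_2+4\zeta_3-16)C_A$. The rational term gives $(4-8\zeta_2)C_A$, and the delta function gives $2\tau+2\beta_0$. The sum is

$$\langle1|j_{gg}|1\rangle=\Big(\frac{272}9-\frac{4\pi^2}3-20\zeta_3\Big)C_A-\frac{32}9n_f . \tag{24}$$

Adding the integral of $f_g$ from the Appendix,

$$\begin{aligned}c={}&C_F\Big(-14-\frac{19\pi^2}{12}-28\ln2+\frac{11\pi^2}2\ln2-\frac{133}4\zeta_3\Big)\\
&+C_A\Big(\frac{236}9-\frac{9\pi^2}4-2\ln2+3\pi^2\ln2+\frac54\zeta_3\Big)-\frac{32}9n_f .\end{aligned} \tag{25}$$

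This is $-51.38\,C_F+24.66\,C_A-3.56\,n_f$, which gives Eq. (1).

## Soft Gluons

As $x\to0$ the hard coefficient has an integrable singularity,

$$f_g\to-\frac{\pi(5c_1-3c_2)}{\sqrt x},\qquad c_1=C_F,\quad c_2=C_F-\frac{C_A}2 . \tag{26}$$

Tracing its origin gives another check of Eq. (4), and shows what Eq. (2) leaves out.

A gluon of energy $xm_b\ll m_b$ is emitted in an electric or magnetic dipole transition to a color-octet pair, which then annihilates. Let $i,k,j,l$ be the transverse polarizations of the $\Upsilon$, the photon, the soft gluon and the hard gluon. The amplitude is

$$\tfrac12A_E(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})+\tfrac12A_M(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}),$$

with $A_E=A_M=1$ at tree level. Projecting on $\delta_{jl}$ gives $C_g\to(3A_E+A_M)/4$.

For a Coulombic $1S$ state, $A_E$ and $A_M$ are overlaps of the wave function with the octet Green function. They were introduced for positronium in Ref. [22] and for the $\Upsilon$ in Ref. [11]. Normalized as above, they are

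$$A_M=2(1-\nu^2)\int_1^\infty\frac{d\xi}{(\xi+\nu)^3}\Big(\frac{\xi+1}{\xi-1}\Big)^{\nu'},\qquad A_E=4(1-\nu^2)\int_1^\infty\frac{(\xi^2-1)\,d\xi}{(\xi+\nu)^5}\Big(\frac{\xi+1}{\xi-1}\Big)^{\nu'},$$

where $\nu=c_1\alpha_s/\sqrt{4x+c_1^2\alpha_s^2}$ and $\nu'=\nu c_2/c_1$. To first order,

$$A_M=1-(c_1-c_2)\frac{\alpha_s}{\sqrt x},\qquad A_E=1-\frac23(2c_1-c_2)\frac{\alpha_s}{\sqrt x},$$

which reproduces Eq. (26).

The collinear expansion holds for $x\gg1-z$. The boundary of this region produces the power correction of order $\alpha_s\sqrt{1-z}$ found in Ref. [12].

At second order the squared amplitude contains a term $\alpha_s^2/x$, whose integral is logarithmic. A strict fixed-order expansion therefore has an $\alpha_s^2\ln(1-z)$ term in addition to the one in Eq. (22). This logarithm does not grow indefinitely. Because $\nu'<0$, both amplitudes lie between 0 and 1, and the integral is cut off at $x\sim\alpha_s^2$. At lowest order in the soft-gluon coupling the extra term is thus at most $O(\alpha_s^2\ln\alpha_s)$, uniformly in $z$, whereas the NLL terms are $O(\alpha_s)$. It belongs with the octet shape functions, and I have not resummed it.

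## Conclusions

Equation (22) raises the color-singlet endpoint spectrum from LL to NLL accuracy, and Eq. (25) gives the $O(\alpha_s)$ constant needed to match it to fixed order. The jet function in Eqs. (13)–(15) is process independent. It applies wherever the same operators occur, as in color-singlet $e^+e^-\to J/\psi+X$ near the endpoint [23].

Some problems remain. The octet contributions are not improved here. The $\alpha_s\sqrt{1-z}$ correction has a large coefficient [12], so a comparison with data must include it, along with the octet and fragmentation terms. I have not made such a comparison. Finally, the functions $f_{g,q}$ are quoted rather than rederived. Equations (16) and (26) test their scale dependence and the soft limit of $f_g$, but not the $x$-independent term of $f_g$, which enters $c$ additively.

## Appendix: The Hard Coefficient

Let $\rho=1-2x$ and $\phi=\arccos\sqrt x$. At $\mu_R=\mu_F=M$, the result of Ref. [13] can be arranged as $f_q=Q(x)-Q(\bar x)$, with

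$$Q=-\frac{13\pi^2\rho}{96w}-\frac{\ln4w}{2\rho}-\frac{\rho\ln^2x}{\bar x}+\frac{3+4x-16w}{4w}\,{\rm Li}_2(\rho),$$

and

$$\begin{aligned}f_g={}&c_1\Big(-\frac52+\frac{3\pi^2}4+4\ln2\Big)-c_2\Big(5+\frac{5\pi^2}8+2\ln2\Big)\\
&+\big[c_1(F_1+G_1)+c_2(F_2+G_2)+(c_1-c_2)F_3+(x\to\bar x)\big].\end{aligned}$$

The functions in $f_g$ are

$$\begin{aligned}
F_1={}&-\frac52-\frac{\pi^2}4-\frac{3\pi^2}{8x}-\frac{7\pi}{4\sqrt w}+\frac{3+4x}{2w}\phi^2,\\
F_2={}&\frac3x-1+\frac{\pi^2}8+\frac{3\pi}{2\sqrt w}+\frac{2(3-4x)}{x\sqrt w}\phi+\frac{3\bar x}{x^2}\Big(\phi^2-\frac{\pi^2}4\Big)-\frac{\phi^2}{\bar x},\\
F_3={}&\frac{4(1-2w)}{\bar x}\,(\ln^2x-\ln x),\\
G_1={}&-\frac14-\frac{\pi^2}{96}\Big(\frac2{w^2}-\frac{43}w+100\Big)+\Big(\frac1{2w}-\frac72\Big)\ln2+\frac{\ln2x}{2\rho^2}+\frac12\Big(5-16x-\frac6{\bar x}-\frac5\rho\Big)\ln x\\
&+\frac14\Big(12-64x-\frac9x+\frac{21}{\bar x}-\frac2{\bar x^2}-\frac4\rho\Big){\rm Li}_2(\rho),\\
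G_2={}&\frac72-\frac3{2w}+\frac{\pi^2}{48}\Big(\frac8{w^2}-\frac{47}w+61\Big)+\Big(\frac1{2w}-1\Big)\ln2-\Big(2-8x-\frac3x-\frac1{\bar x}\Big)\ln x\\
&-\frac12\Big(8-32x+\frac3{x^2}-\frac{11}x+\frac9{\bar x}-\frac2{\bar x^2}\Big){\rm Li}_2(\rho).
\end{aligned}$$

To integrate $F_1$ and $F_2$, set $x=\sin^2\theta$, integrate by parts, and use

$$\int_0^{\pi/2}\theta\cot\theta\,d\theta=\frac\pi2\ln2,\qquad\int_0^{\pi/2}\theta^2\cot\theta\,d\theta=\frac{\pi^2}4\ln2-\frac78\zeta_3 .$$

For $G_1$ and $G_2$, restrict the range to $\delta<x<1-\delta$. The terms in $1/\delta$, $\ln\delta$ and $\ln^2\delta$ cancel in each sum. The finite parts of $\int dx\,\varphi(x)\,{\rm Li}_2(\rho)$ are

| $\varphi$ | finite part |
|---|---|
| $1$ | $\pi^2/24-1+\ln2$ |
| $\rho$ | $\pi^2/16-1/4$ |
| $1/\rho$ | $7\zeta_3/8$ |
| $1/x$ | $-7\zeta_3/4-(\pi^2/4)\ln2$ |
| $1/\bar x$ | $(\pi^2/4)\ln2$ |
| $1/x^2$ | $2\ln2-2-5\pi^2/12$ |
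| $1/\bar x^2$ | $2\ln2$ |

One also needs ${\rm PV}\!\int dx\,\ln x/\rho=-\pi^2/8$ and $\int dx\,\ln(4w)/\rho^2=-2\ln2$. Writing $\{F\}=\int_0^1dx\,[F(x)+F(\bar x)]$, the results are

$$\begin{aligned}
\{F_1\}&=-5-4\pi^2+2\pi^2\ln2-\tfrac{35}2\zeta_3,\\
\{F_2\}&=-8+\tfrac34\pi^2+2\pi^2\ln2+14\zeta_3,\\
\{F_3\}&=-8+\tfrac43\pi^2+16\zeta_3,\\
\{G_1\}&=\tfrac92+\tfrac5{24}\pi^2-20\ln2+\tfrac{15}4\pi^2\ln2+\tfrac{49}8\zeta_3,\\
\{G_2\}&=9+\tfrac{17}8\pi^2+4\ln2-5\pi^2\ln2-\tfrac{77}4\zeta_3 .
\end{aligned}$$

Their sum, including the constant term of $f_g$, is

$$\begin{aligned}\int_0^1f_g\,dx={}&c_1\Big(-11-\frac{41\pi^2}{24}-16\ln2+\frac{23\pi^2}4\ln2+\frac{37}8\zeta_3\Big)\\
&+c_2\Big(4+\frac{11\pi^2}{12}+2\ln2-3\pi^2\ln2-\frac{85}4\zeta_3\Big).\end{aligned}$$
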